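\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Sharp bounds for the inverse of divergence]{Sharp bounds for the inverse of divergence in randomly perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a bounded domain in $\R^d$ perforated by balls with Poisson distributed centers at mean distance $\e$ and independent radii $\e^\alpha r_j$, $\alpha>1$. We prove that the divergence has a right inverse from $L^q_0$ to $W^{1,q}_0$ which almost surely stays bounded as $\e\to0$ if and only if $\alpha>2$, $\E\, r^{d/(\alpha-1)}<\infty$ and $q\le d-d/\alpha$. Under the first two conditions we find the exact order of the best constant for every $1<q<\infty$. For $q<d$ and data vanishing on fixed multiples of the holes, we prove the sharp bound for all $\alpha>1$ under the minimal assumption $\E\, r^{d/\alpha}<\infty$, which lets the holes overlap. As an application we homogenize the stationary compressible Navier--Stokes equations under a weaker moment condition than was known.
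\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the equation $\dv u=f$ with zero boundary values can be solved, with a uniform $W^{1,q}$ estimate, in a randomly perforated domain. The holes are the balls $B(\e z_j,\e^\alpha r_j)$, where $\{z_j\}$ is a Poisson point process in $\R^d$ and the $r_j$ are independent copies of a random variable $r$. A linear solution operator is called a Bogovski\u{\i} operator. Its norm is what controls the pressure of a fluid flowing between the holes.

\medskip

For periodic holes, the role of the exponent $\alpha$ was understood by Cioranescu and Murat \cite{CM} for the Laplacian and by Allaire \cite{Al} for incompressible fluids. In three dimensions one obtains Darcy's law for $\alpha<3$, Brinkman's law for $\alpha=3$, and the original equations for $\alpha>3$. Compressible fluids with $\alpha>3$ were treated in \cite{FL,DFL,LS}. For holes of radius $\e^\alpha$ at mutual distance of order $\e$, Diening, Feireisl and Lu \cite{DFL} constructed a Bogovski\u{\i} operator of norm at most $C(1+\e^{((3-q)\alpha-3)/q})$.

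Poisson points have no minimal distance, and the radii may be unbounded. Bella and Oschmann \cite{BO} handled this by grouping the holes into boxes, which they showed to be John domains once the holes are removed. In star-shaped $C^2$ domains of $\R^3$ they obtained a uniformly bounded operator provided that
\begin{equation}\label{eq:BO}
\alpha>2,\quad 1<q<3,\quad \E\, r^m<\infty\ \text{ for some $m$ with }\ m>\frac3{\alpha-2}\ \text{ and }\ \alpha-\frac3m>\frac3{3-q}.
\end{equation}
They deduced the homogenization of the compressible Navier--Stokes equations; see \cite{Os} for heat-conducting fluids. The threshold $\alpha=2$ for the holes to be separated is well known, see for instance \cite{HH}.

Overlapping holes were studied by Giunti, H\"ofer and Vel\'azquez \cite{GHV} for the Laplacian, and by Giunti and H\"ofer \cite{GH1,GH2} and Giunti \cite{Gi} for the Stokes system. The Stokes results assume a moment of order strictly larger than $d/\alpha$. For $\alpha=d/(d-2)$, the paper \cite{GH2} solves the divergence equation outside an enlargement of the holes with a loss of integrability: the solution lies in $W^{1,2}$ when the datum lies in $L^s$ with $s>d$.

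We replace \eqref{eq:BO} by a necessary and sufficient condition, valid for Lipschitz domains in every dimension, and we find the order of the best constant (Theorem~\ref{thm:A}). For $d=3$ and $q=2$, condition \eqref{eq:BO} asks for $\alpha>3$ and a moment of order larger than $3/(\alpha-3)$. The exact condition is $\alpha\ge3$ together with a moment of order $3/(\alpha-1)\le3/2$. For $\alpha\le2$, or for heavier tails, the obstruction is that holes touch. We show that for $q<d$ it disappears once the datum is kept at a fixed relative distance from the holes: the sharp bound then holds for all $\alpha>1$, with no loss of integrability and under the minimal moment assumption (Theorem~\ref{thm:B}).

We correct a solution in the unperforated domain near each hole, as in \cite{Al,DFL}. For Theorem~\ref{thm:A} we use no boxes, and instead estimate the total cost of the corrections by the Sobolev inequality and the ergodic theorem. For Theorem~\ref{thm:B} we take from \cite{GH1,GH2} the idea of correcting from large to small balls while a safety layer protects the holes already treated. Under the minimal moment assumption there is no a priori bound on the number of nested corrections, and each one can cost a constant factor. The main new step is to absorb these factors. At large scales they are dominated by the exponential of a stationary Poisson field, and at small scales they are controlled by a Carleson measure.

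\section{Setting and the Main Results}

Let $d\ge2$ and let $D\subset\R^d$ be a bounded Lipschitz domain containing the origin. Fix $L_0\in(0,1]$ and $L\ge2$ with $B(0,4L_0)\subset D\subset B(0,L-1)$. Let $\Phi=\{z_j\}$ be a Poisson point process of intensity $\lambda>0$, and let $\mathcal R=\{r_j\}$ be independent copies of $r$, independent of $\Phi$. We assume $r>0$; points of radius zero create no hole and may be discarded. For $\alpha>1$ and $0<\e<1$ put
\[
x_j:=\e z_j,\qquad a_j:=\e^\alpha r_j,\qquad B_j:=B(x_j,a_j),\qquad J_\e:=\{j: x_j\in D,\ \dist(x_j,\partial D)>\e\},
\]
and, for $\Lambda\ge1$,
\[
D_\e:=D\setminus\bigcup_{j\in J_\e}\overline{B_j},\qquad D_\e^\Lambda:=D\setminus\bigcup_{j\in J_\e}\overline{B(x_j,\Lambda a_j)}.
\]
The set $D_\e$ is the perforated domain of \cite{BO}, with the holes taken closed.

For a bounded open set $U$, let $K_q(U)$ be the infimum of all $K$ such that each $f\in L^q_0(U)$ equals $\dv u$ for some $u\in W_0^{1,q}(U;\R^d)$ with $\|\nabla u\|_q\le K\|f\|_q$. We set $K_q(U)=\infty$ if there is no such $K$ or if $U$ is empty. Define
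\[
\Gamma_\e:=\begin{cases}1+\e^{((d-q)\alpha-d)/q}&\text{if }1<q<d,\\ \e^{-1}|\log\e|^{-(d-1)/d}&\text{if }q=d,\\ \e^{-1}&\text{if }q>d.\end{cases}
\]
We say that a statement holds \emph{for small $\e$} if almost surely there is $\e_0>0$ such that it holds for all $0<\e\le\e_0$. The constants $c,C>0$ below are deterministic and independent of $\e$.

\begin{theorem}\label{thm:A}
Let $\alpha>1$ and $1<q<\infty$, and consider the condition
\begin{equation}\label{eq:S}
\alpha>2\qquad\text{and}\qquad\E\, r^{d/(\alpha-1)}<\infty.
\end{equation}
\begin{enumerate}
\item If \eqref{eq:S} holds, then for small $\e$ there is a linear operator $\B_\e:L_0^q(D_\e)\to W_0^{1,q}(D_\e;\R^d)$ with
\[
\dv\B_\e f=f,\qquad\|\B_\e f\|_{W^{1,q}(D_\e)}\le C\,\Gamma_\e\|f\|_{L^q(D_\e)}.
\]
Moreover $c\,\Gamma_\e\le K_q(D_\e)\le C\,\Gamma_\e$.
\item If \eqref{eq:S} fails, then almost surely $K_q(D_{\e_n})=\infty$ along a sequence $\e_n\to0$.
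\end{enumerate}
In particular, $\limsup_{\e\to0}K_q(D_\e)$ is almost surely finite if \eqref{eq:S} holds and $q\le d-d/\alpha$, and almost surely infinite in every other case.
\end{theorem}

Our second result covers all $\alpha>1$ and allows overlapping holes.

\begin{theorem}\label{thm:B}
Let $\alpha>1$, $1<q<d$ and $\E\, r^{d/\alpha}<\infty$. There is $\Lambda=\Lambda(d,\alpha,D)$ such that for small $\e$ there is a linear operator $\B_\e^\Lambda:L_0^q(D_\e^\Lambda)\to W_0^{1,q}(D_\e;\R^d)$ with
\[
\dv\B_\e^\Lambda f=\tilde f\ \text{ in }D_\e,\qquad\|\B^\Lambda_\e f\|_{W^{1,q}(D_\e)}\le C\,\Gamma_\e\|f\|_{L^q(D_\e^\Lambda)},
\]
where $\tilde f$ is the zero extension of $f$. Every such operator has norm at least $c\,\Gamma_\e$, and $|D\setminus D^\Lambda_\e|\to0$ almost surely.
\end{theorem}

The moment assumption cannot be weakened, since otherwise $D_\e$ is empty for arbitrarily small $\e$. This was observed in \cite{Gi} and is recalled in Theorem~\ref{thm:prob}(3). By duality, Theorem~\ref{thm:B} gives the pressure estimate
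\[
\|p-\av{p}_{D^\Lambda_\e}\|_{L^{q'}(D_\e^\Lambda)}\le C\,\Gamma_\e\|\nabla p\|_{W^{-1,q'}(D_\e)}\qquad\text{for all }p\in L^{q'}(D_\e).
\]
For $d\ge3$, $\alpha=d/(d-2)$ and $q=2$, this is a uniform $L^2$ estimate under the sole assumption $\E\, r^{d-2}<\infty$. The estimate in \cite{GH2} is in $L^s$ with $s<d/(d-1)$ and needs a higher moment. On the other hand, the set removed in \cite{GH2} exceeds the holes only by a set of vanishing capacity, which we do not claim for ours.

\medskip

As an application, let $d=3$ and consider the stationary system
\begin{equation}\label{eq:NS}
\begin{gathered}
\dv(\rho u)=0,\qquad\dv(\rho u\otimes u)+\nabla p(\rho)=\dv\mathbb S(\nabla u)+\rho\mathbf f+\mathbf g\qquad\text{in }U,\\
u=0\ \text{ on }\partial U,\qquad\int_U\rho=\mathfrak m.
\end{gathered}
\end{equation}
Here $p(\rho)=\mathfrak a\rho^\gamma$ and $\mathbb S(\nabla u)=\mu(\nabla u+\nabla^Tu-\frac23\dv u\,\mathbb I)+\mu'\dv u\,\mathbb I$, with $\mathfrak a,\mathfrak m,\mu>0$, $\mu'\ge0$ and $\mathbf f,\mathbf g\in L^\infty(D;\R^3)$. Weak solutions are specified in Definition~\ref{def:weak}.

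\begin{theorem}\label{thm:NS}
Let $d=3$, $\alpha>3$, $\gamma>3$ and $\E\, r^{3/(\alpha-1)}<\infty$. Almost surely, the following holds for every family $(\rho_\e,u_\e)$ of finite energy weak solutions of \eqref{eq:NS} in $D_\e$, extended by zero. For small $\e$,
\[
\|\rho_\e\|_{L^{2\gamma}(D)}+\|u_\e\|_{W^{1,2}(D)}\le C.
\]
Every sequence $\e\to0$ has a subsequence along which $\rho_\e\to\rho$ in $L^{\gamma+1}(D)$ and $u_\e\rightharpoonup u$ in $W_0^{1,2}(D)$, where $(\rho,u)$ is a finite energy weak solution in $D$.
\end{theorem}

The stationary result of \cite{BO} assumes a moment of order $\max\{3,m\}$ with $m>3/(\alpha-3)$, and a remark there suggests that the bound on $m$ is in a sense optimal. Theorem~\ref{thm:NS} shows that the conclusion does not need it.

\begin{rem}
Like the theorem of \cite{BO}, Theorem~\ref{thm:A} concerns all small $\e$ simultaneously, and the sequence in part (2) is random. We do not determine the threshold for bounds that hold only in probability or along a prescribed sequence. Nor do we claim that the moment condition in Theorem~\ref{thm:NS} is optimal.
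\end{rem}

\subsection{Notation}
\begin{itemize}
\item $\av{u}_S$ is the mean of $u$ over $S$, and $L_0^q$ consists of the $L^q$ functions of mean zero.
\item For an open ball $A$, $sA$ is the concentric ball with $s$ times the radius.
\item Functions in $W_0^{1,q}$ are extended by zero. We write $q'=q/(q-1)$ and, for $q<d$, $q^*=dq/(d-q)$.
\item $X\lesssim Y$ means $X\le CY$, where $C$ depends only on $d,D,\alpha,q,\lambda$, the law of $r$ and, in Section~\ref{sec:NS}, the data of \eqref{eq:NS}.
\item $\zeta\in C_c^\infty(B(0,1))$ is a fixed function with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1/2)$.
\end{itemize}

\noindent{\bf Organization of the paper:} Section~\ref{sec:ingr} states the probabilistic and analytic ingredients. The former are proved in Section~\ref{sec:prob}. The latter, together with Theorems~\ref{thm:A} and~\ref{thm:B}, are proved in Section~\ref{sec:proofs}. Section~\ref{sec:NS} contains the proof of Theorem~\ref{thm:NS}.

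\section{Ingredients for the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:ingr}

We attach two further lengths to each hole:
\[
t_j:=\e\ell_j\quad\text{with}\quad\ell_j:=\min\Big\{1,\tfrac12\min_{k\ne j}|z_k-z_j|\Big\},\qquad\delta_j:=\e\tau_j\quad\text{with}\quad\tau_j:=(1+r_j)^{1/\alpha}.
\]
The balls $B(x_j,t_j)$, $j\in J_\e$, are disjoint and contained in $D$. Note also that $a_j\le\delta_j^\alpha$. The first result shows that \eqref{eq:S} decides whether holes touch.

\begin{theorem}\label{thm:prob}
Let $\alpha>1$.
\begin{enumerate}
\item If \eqref{eq:S} holds, then $\max_{j\in J_\e}a_j/t_j\to0$ almost surely. For each $0<s\le d/(\alpha-1)$ and small $\e$,
\[
\sum_{j\in J_\e}(a_j/t_j)^s\lesssim\e^{(\alpha-1)s-d}.
\]
\item If $\E\, r^{d/\alpha}<\infty$ and \eqref{eq:S} fails, then almost surely there are arbitrarily small $\e$ for which two holes are externally tangent at a point of $D$ that lies in no other closed hole.
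\item If $\E\, r^{d/\alpha}=\infty$, then almost surely $D_\e=\emptyset$ for arbitrarily small $\e$.
\end{enumerate}
\end{theorem}

When holes do touch, only boundedly many of comparable size lie close together. Bounds of this kind appear in \cite{GH1,Gi,BO}. We need one at all scales and under the minimal moment assumption.

\begin{prop}\label{prop:sparse}
Let $\E\, r^{d/\alpha}<\infty$, $0<\beta<1$ and $N_\beta:=\lceil1/(1-\beta)\rceil$. For small $\e$, every ball of radius $t\le1$ contains at most $N_\beta$ centers $x_j$, $j\in J_\e$, with $\delta_j\ge t^\beta$.
\end{prop}

This lets us cover the holes by balls which are either far apart or of very different sizes.

\begin{prop}\label{prop:cover}
Let $\E\, r^{d/\alpha}<\infty$, $\Lambda_0\ge2$ and $0<\eta<1$. Put $\Theta:=10\Lambda_0$ and $N:=\lceil2\alpha/(\alpha-1)\rceil$. For small $\e$ there are $P\subset J_\e$ and balls $A_k=B(x_k,R_k)$, $k\in P$, such that:
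\begin{enumerate}
\item[(a)] $4a_k\le R_k\le4\Theta^Na_k$;
\item[(b)] every $\overline{B_j}$, $j\in J_\e$, is contained in some $\frac12A_k$;
\item[(c)] if $k\ne l$, $R_k\le R_l$ and $2\Lambda_0A_k\cap2\Lambda_0A_l\ne\emptyset$, then $R_k\le\eta R_l$.
\end{enumerate}
\end{prop}

On the analytic side we use two known results. First, for $1<q<\infty$ there is a bounded linear right inverse $\B_D:L^q_0(D)\to W_0^{1,q}(D;\R^d)$ of the divergence, and it satisfies
\begin{equation}\label{eq:kernel}
|\B_Df(x)|\lesssim If(x):=\int_D|f(y)|\,|x-y|^{1-d}\,dy.
\end{equation}
This is the operator of \cite[Section III.3]{Ga}. It is a finite sum of integral operators with kernels $O(|x-y|^{1-d})$, applied to functions bounded by $C(|f|+\|f\|_1)$, which gives \eqref{eq:kernel}. Second, on a bounded John domain $G$ and for $1<s<\infty$, there is a linear right inverse $\B_G:L_0^s(G)\to W_0^{1,s}(G;\R^d)$ with $\|\nabla\B_Gf\|_s\le C\|f\|_s$, where $C$ depends only on $d$, $s$ and the John constant; see \cite{ADM} and \cite[Theorem 5.2]{DRS}. We use this only for annuli and for bi-Lipschitz images of half-annuli.

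The next three lemmas are variants of standard facts. For $s\ge2$, let $\vartheta_q(s)$ equal $s^{d/q-1}$ if $q<d$, $(\log s)^{1-1/d}$ if $q=d$, and $1$ if $q>d$.

\begin{lemma}\label{lem:means}
If $B(x,a)\subset B(y,t)$, $2a\le t$ and $u\in W^{1,q}(B(y,t))$, then
\[
|\av{u}_{B(x,a)}-\av{u}_{B(y,t)}|\lesssim t^{1-d/q}\,\vartheta_q(t/a)\,\|\nabla u\|_{L^q(B(y,t))}.
\]
\end{lemma}

\begin{lemma}\label{lem:hole}
Let $B$ be a ball of radius $a$, and let $v\in W^{1,q}(2B;\R^d)$ be solenoidal in $B$. There is a solenoidal field $Tv\in W_0^{1,q}(2B;\R^d)$, linear in $v$, with $Tv=v$ in $B$ and
\[
\|\nabla Tv\|_q^q\lesssim\|\nabla v\|^q_{L^q(2B)}+a^{d-q}|\av{v}_B|^q.
\]
\end{lemma}

\begin{lemma}\label{lem:ball}
Let $1<q<d$. There are $\Lambda_0\ge2$, $C_0\ge1$ and $R_0>0$, depending only on $d$ and $D$, with the following property. Let $A=B(x,R)$ with $x\in D$ and $R\le R_0$, and put $A^*:=\Lambda_0A$. To each $v\in W_0^{1,q}(D;\R^d)$ that is bounded and solenoidal in $A^*$ one can assign, linearly, a field $S_Av\in W_0^{1,q}(D;\R^d)$ such that
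\[
\dv S_Av=\dv v,\qquad S_Av=0\ \text{ in }A,\qquad S_Av=v\ \text{ outside }A^*.
\]
With $b:=\|v\|_{L^\infty(A^*)}$ it satisfies
\[
|S_Av|\le|v|+C_0b\,\mathbf 1_{A^*},\qquad|\nabla S_Av|\le|\nabla v|+h\,\mathbf 1_{A^*},\qquad\av{h^{2d}}_{A^*}^{1/(2d)}\le C_0b/R
\]
for some $h\ge0$. In particular, $S_Av=v$ if $v=0$ in $A^*$.
\end{lemma}

Finally, tangent holes create a cusp. It is classical that cusps obstruct the divergence equation, see \cite{ADL} and the references there. We include the short proof for our geometry.

\begin{lemma}\label{lem:cusp}
Suppose that, near some point, a bounded open set $U$ coincides with the complement of two closed balls that are externally tangent at that point. Then $K_q(U)=\infty$ for all $1<q<\infty$.
\end{lemma}

\section{The probabilistic results}\label{sec:prob}

We use the ergodic theorem in the following form. Let $X\ge0$ be measurable and put $X_j:=X(r_j,\{(z_k-z_j,r_k)\}_{k\ne j})$. Write $\E^0X$ for the expectation of $X(r,(\Phi,\mathcal R))$, where $r$ is independent of the process.

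\begin{lemma}\label{lem:erg}
If $\E^0X<\infty$, then almost surely, as $\e\to0$,
\[
\e^d\sum_{|z_j|\le L/\e}X_j\to\lambda|B(0,L)|\,\E^0X,\qquad\e^d\max_{|z_j|\le L/\e}X_j\to0.
\]
Likewise, let $Y(y)\ge0$ be a fixed integrable function of the process shifted by $-y$. Then $\e^d$ times the integral of $Y$ over $B(0,L/\e)$, or its sum over $\Z^d\cap B(0,L/\e)$, tends almost surely to $|B(0,L)|\,\E Y(0)$. The maximum of $Y$ over these lattice points is $o(\e^{-d})$.
\end{lemma}

\begin{proof}
The marked process is mixing, so the sums and the integral converge by the spatial ergodic theorem \cite[Section 12.2]{DVJ}. The first limit is identified by Mecke's formula. For the maxima, note that if $S$ is nondecreasing and $S(t)/t^d$ has a finite limit, then the largest jump of $S$ in $[0,t]$ is $o(t^d)$.
\end{proof}

Taking $X_j=\tau_j^d$, we see that $\E\, r^{d/\alpha}<\infty$ implies, almost surely,
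\begin{equation}\label{eq:small}
\max_{|z_j|\le L/\e}\delta_j\to0,\qquad\sum_{j\in J_\e}a_j^s\le\Big(\max_{j\in J_\e}a_j\Big)^{s-d/\alpha}\sum_{j\in J_\e}\delta_j^d\to0\quad\text{for }s>d/\alpha.
\end{equation}
In particular $|D\setminus D_\e^\Lambda|\to0$ for every fixed $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
{\bf Part (1):} Under $\E^0$ the variables $r$ and $\ell$ are independent, and the probability that $\ell<t$ is $O(t^d)$. Hence $\E^0\ell^{-s}<\infty$ for $s<d$. Since $\alpha>2$ we have $d/(\alpha-1)<d$, and so $\E^0(r/\ell)^s<\infty$ for $s\le d/(\alpha-1)$. Now $a_j/t_j=\e^{\alpha-1}r_j/\ell_j$, and both claims follow from Lemma~\ref{lem:erg}. For the maximum we take $s=d/(\alpha-1)$.

\medskip\noindent
{\bf Part (2):} The closed balls $\overline{B_i}$ and $\overline{B_k}$ meet exactly when
\[
\e\ge\e_{ik}:=\Big(\frac{|z_i-z_k|}{r_i+r_k}\Big)^{1/(\alpha-1)},
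\]
and they are externally tangent when $\e=\e_{ik}$. The positions are absolutely continuous and independent of the radii. So almost surely $\e_{ik}\ne\e_{il}$ for all distinct $i,k,l$.

We claim that almost surely there are infinitely many $i$ for which some $k\ne i$ satisfies
\begin{equation}\label{eq:partner}
\e_{ik}\le L_0/|z_i|,\qquad|z_k|\le2|z_i|.
\end{equation}
Suppose first that $\alpha\le2$, and fix $r_0$ with $\Prob(r\ge r_0)>0$. For large $n$, the shell $2^n\le|z|<2^{n+1}$ contains at least $c2^{2nd}$ disjoint cubes of diameter $r_0L_02^{-n}$. Each of them contains two points with $r_i,r_k\ge r_0$ with probability at least $c2^{-2nd}$. For such points
\[
\e_{ik}^{\alpha-1}\le L_02^{-n-1}\le L_0/|z_i|\le(L_0/|z_i|)^{\alpha-1}.
\]
Suppose next that $\E\, r^{d/(\alpha-1)}=\infty$, and put $H:=\sqrt d\,(2/L_0)^{\alpha-1}$. For $y\in\Z^d$, consider the event that $y+[0,1)^d$ contains exactly two points, one of them with $r_i\ge H|y|^{\alpha-1}$. Its probability is at least $c\,\Prob(r\ge H|y|^{\alpha-1})$, and for large $|y|$ it implies \eqref{eq:partner}. In both cases the events are independent and their probabilities have a divergent sum. The claim follows from the Borel--Cantelli lemma.

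Fix such an $i$ with $|z_i|$ large, and let $F_i:=\{k\ne i:\e_{ik}|z_k|\le L\}$. This set contains the index from \eqref{eq:partner}. It is finite: its elements satisfy $|z_i-z_k||z_k|^{\alpha-1}\le L^{\alpha-1}(r_i+r_k)$, while $r_k=o(|z_k|^\alpha)$ by \eqref{eq:small}. Let $k$ minimize $\e_{ik}$ over $F_i$, and take $\e:=\e_{ik}\le L_0/|z_i|$.

Then $|x_i|\le L_0$, and $a_i+a_k\le L_0$ by \eqref{eq:small}. Hence $i,k\in J_\e$, and the two holes are tangent at a point of $D$. If another closed hole with index $l\in J_\e$ met $\overline{B_i}$, we would have $\e_{il}<\e$ and $\e_{il}|z_l|\le\e|z_l|\le L$. This contradicts the choice of $k$. Letting $|z_i|\to\infty$ proves (2).

\medskip\noindent
{\bf Part (3):} The number of points with $r_j\ge2L(|z_j|/L_0)^\alpha$ is Poisson distributed with infinite mean, so it is almost surely infinite. For such a point with $|z_j|$ large, take $\e=L_0/|z_j|$. Then $j\in J_\e$ and $a_j\ge2L$, so $B_j\supset D$.
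\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Suppose the assertion fails for some $\e\in(2^{-n-1},2^{-n}]$ and $t\in(2^{-k-1},2^{-k}]$. Then $B(0,L2^{n+1})$ contains $N_\beta+1$ points with $\tau_j\ge2^{n-\beta k-1}$ that lie in one ball of radius $2^{n-k+1}$. They therefore lie in one of at most $C2^{kd}$ fixed balls of radius $2^{n-k+3}$. Call this last event $E_{n,k}$. A Poisson variable of mean $\mu$ exceeds $N_\beta$ with probability at most $\mu^{N_\beta+1}$, so
\[
\Prob(E_{n,k})\le C2^{kd}\mu_{n,k}^{N_\beta+1},\qquad\mu_{n,k}:=C2^{(n-k)d}\,\Prob(\tau\ge2^{n-\beta k-1}),
\]
where $\tau=(1+r)^{1/\alpha}$. For $s>0$ we have $\sum_n2^{nd}\,\Prob(\tau\ge s2^n)\le2s^{-d}\,\E\tau^d$. Hence $\sum_n\mu_{n,k}\le C2^{-kd(1-\beta)}$, and
\[
\sum_{n,k\ge0}\Prob(E_{n,k})\le C\sum_{k\ge0}2^{kd(1-(N_\beta+1)(1-\beta))}<\infty.
\]
Almost surely only finitely many of the $E_{n,k}$ occur, and so none occurs once $n$ is large.
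\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Start with the balls $B(x_j,4a_j)$, $j\in J_\e$. If two balls $B(x,R)$ and $B(x',R')$ with $R'\le R$ violate (c), then $R'>\eta R$ and $|x-x'|<4\Lambda_0R$. Replace them by $B(x,\Theta R)$; both are contained in $B(x,\Theta R/2)$. Each merger lowers the number of balls, so the procedure stops, and then (b) and (c) hold.

By induction, a ball of radius $R$ formed from $n$ holes is centered at one of them, say at $x_k$, and satisfies
\[
4a_k\le R\le4\Theta^{n-1}a_k,\qquad4a_j\ge(\eta/\Theta)^{n-1}R\quad\text{for each of its $n$ holes}.
\]
It remains to show that $n\le N$ throughout. Otherwise, consider the first ball with $n>N$; it has $n\le2N$. By \eqref{eq:small} its radius $R$ is as small as we wish for small $\e$. Let $\beta:=(1+1/\alpha)/2>1/\alpha$, so that $N_\beta=N$. All $n$ holes satisfy
\[
\delta_j\ge a_j^{1/\alpha}\ge\big((\eta/\Theta)^{2N}R/4\big)^{1/\alpha}\ge R^\beta,
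\]
which contradicts Proposition~\ref{prop:sparse}.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:means}--\ref{lem:cusp} and Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:means}]
Average the inequality $|u(x')-\av{u}_{B(y,t)}|\lesssim\int_{B(y,t)}|\nabla u(\xi)||x'-\xi|^{1-d}d\xi$ over $x'\in B(x,a)$. This bounds the difference of the two means by
\[
C\int_{B(y,t)}|\nabla u(\xi)|\,(a+|\xi-x|)^{1-d}\,d\xi.
\]
The $L^{q'}$ norm of the kernel over $B(x,2t)$ is at most $Ct^{1-d/q}\vartheta_q(t/a)$, and H\"older's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hole}]
Let $x$ be the center of $B$, $\chi:=\zeta((\cdot-x)/2a)$ and $G:=2B\setminus\overline B$. The function $\dv(\chi v)$ vanishes in $B$, so it has mean zero in $G$. Put $Tv:=\chi v-\B_G(\dv(\chi v))$. Then $\|\nabla Tv\|_q\lesssim\|\nabla v\|_{L^q(2B)}+a^{-1}\|v\|_{L^q(2B)}$, and we apply Poincar\'e's inequality to $v-\av{v}_B$.
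\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
If $2A\subset D$, let $\chi:=\zeta((\cdot-x)/2R)$ and $G:=2A\setminus\overline A$. Otherwise pick $\xi\in\partial D$ with $|\xi-x|\le2R$. There is a bi-Lipschitz map $F$ of $\R^d$, with constant $M=M(D)\ge1$, such that $F(\xi)=0$ and $D=\{F_d>0\}$ in a ball of fixed radius around $\xi$. For $R_0$ small, put
\[
\chi:=\zeta(F/6MR),\qquad G:=F^{-1}\{y:3MR<|y|<6MR,\ y_d>0\},
\]
and let $\Lambda_0:=6M^2+2$. In both cases $\chi=1$ in $A$, $\chi=0$ outside $A^*$, and $|\nabla\chi|\le C/R$. Moreover $\nabla\chi=0$ a.e.\ in $D\setminus G$, and $G\subset(D\cap A^*)\setminus A$ is a John domain whose constant depends only on $d$ and $D$.

We have $\int_G\nabla\chi\cdot v=-\int_D\chi\dv v=0$. So we may define
\[
w:=\B_G(\nabla\chi\cdot v)\in W_0^{1,2d}(G;\R^d),\qquad S_Av:=(1-\chi)v+w.
\]
Then $\dv S_Av=(1-\chi)\dv v=\dv v$. Also $\|\nabla w\|_{2d}\le CR^{-1/2}b$, and Morrey's inequality gives $\|w\|_\infty\le Cb$. The estimates follow with $h:=|\nabla\chi||v|+|\nabla w|$.
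\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cusp}]
In a small cylinder $Z$ around the point of tangency, and in suitable coordinates, $U$ is the set $\{-g_1(x')<x_d<g_2(x')\}$. Here $g_1,g_2$ are radial and comparable to $|x'|^2$; the constants in this proof depend on $U$. Let $\psi\ne0$ be smooth, odd in $x_1$ and compactly supported in $\{|x'|<1\}$. For small $s$, put $f:=\psi(x'/s)$ in $U\cap Z$ and $f:=0$ elsewhere in $U$.

Then $f$ is smooth in $U$, has mean zero, and vanishes outside $U_s:=U\cap Z\cap\{|x'|<s\}$. Both $\int f^2$ and $|U_s|$ are comparable to $s^{d+1}$. Let $u\in W_0^{1,q}(U;\R^d)$ solve $\dv u=f$. The vertical segments of $U_s$ have length at most $Cs^2$, so $\|u\|_{L^q(U_s)}\le Cs^2\|\nabla u\|_q$. Therefore
\[
c|U_s|\le\int_Uf^2=-\int_Uu\cdot\nabla f\le Cs\,|U_s|^{1/q'}\|\nabla u\|_q.
\]
Thus $\|\nabla u\|_q\ge cs^{-1}\|f\|_q$, and we let $s\to0$.
\end{proof}

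The lower bounds in both theorems come from an improved Poincar\'e inequality, in the spirit of \cite{Al,Gi}.

\begin{lemma}\label{lem:lower}
Let $\E\, r^{d/\alpha}<\infty$, $1<q<\infty$ and $\Lambda\ge1$. For small $\e$ there is $f\in L_0^q(D_\e^\Lambda)\setminus\{0\}$ such that every $u\in W_0^{1,q}(D_\e;\R^d)$ with $\dv u=\tilde f$ satisfies $\|\nabla u\|_q\ge c\,\Gamma_\e\|f\|_q$.
\end{lemma}

\begin{proof}
Fix $\varphi\in C_c^\infty(B(0,L_0))$ with $\int\varphi=0$ and $\int\varphi^2=1$, and let $f:=\varphi-\av{\varphi}_{D_\e^\Lambda}$ on $D_\e^\Lambda$. Then $\|f\|_q\lesssim1$. Since $|D\setminus D_\e^\Lambda|\to0$, for small $\e$ we have
\[
\tfrac12\le\int\tilde f\varphi=-\int u\cdot\nabla\varphi\lesssim\|u\|_{L^1(B(0,L_0))}.
\]
It therefore suffices to prove
\begin{equation}\label{eq:poinc}
\|u\|_{L^1(B(0,L_0))}\lesssim\Gamma_\e^{-1}\|\nabla u\|_q\qquad\text{for all }u\in W_0^{1,q}(D_\e).
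\end{equation}
If $(d-q)\alpha\ge d$, then $\Gamma_\e\le2$ and this is Poincar\'e's inequality in $D$. In all other cases $\Gamma_\e^{-1}$ is comparable to $\e\,\vartheta_q(\e^{1-\alpha})$.

Fix $r_0\le1$ with $\Prob(r\ge r_0)>0$. For $y\in\Z^d$, let $k_y$ be the least integer $k\ge d$ such that $B(y,k-1)$ contains a point $z_j$ with $r_j\ge r_0$. All moments of $k_y$ are finite. Consider those $y$ for which $Q_y:=\e(y+[0,1]^d)$ meets $B(0,L_0)$. By Lemma~\ref{lem:erg}, for small $\e$ the corresponding balls $V_y:=B(\e y,\e k_y)\supset Q_y$ all lie in $B(0,3L_0)$. Each of them contains a ball of radius $r_0\e^\alpha$ on which $u=0$. Poincar\'e's inequality and Lemma~\ref{lem:means} give
\[
\|u\|_{L^q(V_y)}\lesssim\e k_y\,\vartheta_q(k_y\e^{1-\alpha}/r_0)\|\nabla u\|_{L^q(V_y)}\lesssim k_y^d\,\Gamma_\e^{-1}\|\nabla u\|_{L^q(V_y)}.
\]
By H\"older's inequality,
\[
\sum_y\|u\|_{L^1(Q_y)}\lesssim\Gamma_\e^{-1}\Big(\e^d\sum_yk_y^{(2d+2)q'}\Big)^{1/q'}\Big(\sum_yk_y^{-(d+2)q}\int_{V_y}|\nabla u|^q\Big)^{1/q}.
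\]
The first bracket is bounded by Lemma~\ref{lem:erg}. A point lies in at most $Ck^d$ balls $V_y$ with $k_y=k$, so the second bracket is at most $C\|\nabla u\|_q^q$. This proves \eqref{eq:poinc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (2) follows from Theorem~\ref{thm:prob}(2),(3) and Lemma~\ref{lem:cusp}. The lower bound in part (1) is Lemma~\ref{lem:lower} with $\Lambda=1$. The last assertion follows because $\Gamma_\e$ stays bounded exactly when $q\le d-d/\alpha$.

It remains to construct $\B_\e$ under \eqref{eq:S}. By Theorem~\ref{thm:prob}(1) we may assume $4a_j\le t_j$ for all $j\in J_\e$. Let $f\in L_0^q(D_\e)$ and $u:=\B_D\tilde f$. We shall find $v\in W_0^{1,q}(D;\R^d)$, linear in $u$, such that $\dv v=\tilde f$ and
\begin{equation}\label{eq:goal}
\|\nabla v\|_q^q+\sum_{j\in J_\e}a_j^{d-q}|\av{v}_{B_j}|^q\lesssim\Gamma_\e^q\|\nabla u\|_q^q.
\end{equation}
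Let $T_j$ be the operator of Lemma~\ref{lem:hole} for $B_j$. The balls $2B_j$ are disjoint and lie in $D$. Hence $\B_\e f:=v-\sum_jT_jv$ vanishes on the holes, has divergence $\tilde f$, and obeys the required estimate. Below we write $U_j:=B(x_j,t_j)$.

\medskip\noindent
{\bf Case $q<d$:} Take $v:=u$. By Lemma~\ref{lem:means} and H\"older's inequality,
\[
a_j^{d-q}|\av{u}_{B_j}|^q\lesssim\|\nabla u\|^q_{L^q(U_j)}+(a_j/t_j)^{d-q}\|u\|^q_{L^{q^*}(U_j)}.
\]
Put $s_0:=d(d-q)/q$. The $U_j$ are disjoint, so H\"older's inequality for sums and the Sobolev inequality give
\[
\sum_ja_j^{d-q}|\av{u}_{B_j}|^q\lesssim\Big[1+\Big(\sum_j(a_j/t_j)^{s_0}\Big)^{q/d}\Big]\|\nabla u\|_q^q.
\]
Since $a_j\le t_j$, Theorem~\ref{thm:prob}(1) with $s=\min\{s_0,d/(\alpha-1)\}$ bounds the inner sum by $C(1+\e^{(\alpha-1)s_0-d})$. Finally $((\alpha-1)s_0-d)q/d=(d-q)\alpha-d$, which gives \eqref{eq:goal}.

\medskip
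For $q\ge d$ we use the matrix field $\Psi$ defined by
\[
\Psi(y)c:=\frac1{d-1}\sum_{k=1}^d\partial_k\big(\zeta(y)(y_kc-c_ky)\big),\qquad c\in\R^d.
\]
It is smooth and compactly supported in $B(0,1)$, and it equals the identity in $B(0,1/2)$. Each field $\Psi c$ is solenoidal, being the divergence of an antisymmetric matrix.

\medskip\noindent
{\bf Case $q=d$:} Let $n_j:=\lfloor\log_2(t_j/a_j)\rfloor$ and
\[
w_j:=\frac1{n_j}\sum_{i=0}^{n_j-1}\Psi\Big(\frac{2^i(\cdot-x_j)}{t_j}\Big)\av{u}_{B_j},\qquad v:=u-\sum_jw_j.
\]
The field $w_j$ is supported in $U_j$ and equals $\av{u}_{B_j}$ in $B_j$, so $\av{v}_{B_j}=0$. The gradients of its $n_j$ summands live on disjoint annuli. Together with Lemma~\ref{lem:means}, this gives
\[
\|\nabla w_j\|_d^d\lesssim n_j^{1-d}|\av{u}_{B_j}|^d\lesssim\|\nabla u\|^d_{L^d(U_j)}+n_j^{1-d}t_j^{-d/3}\|u\|^d_{L^{3d}(U_j)}.
\]
Summing and using H\"older's and Sobolev's inequalities, we get
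\[
\|\nabla v\|_d^d\lesssim\Big[1+\Big(\sum_jn_j^{3(1-d)/2}t_j^{-d/2}\Big)^{2/3}\Big]\|\nabla u\|_d^d.
\]
The identity $(\alpha-1)|\log\e|=\log(t_j/a_j)+\log(r_j/\ell_j)$ implies $|\log\e|\lesssim n_j(1+\log_+(r_j/\ell_j))$. The variable $(1+\log_+(r/\ell))^{3(d-1)/2}\ell^{-d/2}$ is $\E^0$-integrable. By Lemma~\ref{lem:erg}, the inner sum is therefore at most $C|\log\e|^{3(1-d)/2}\e^{-3d/2}$, and \eqref{eq:goal} follows.

\medskip\noindent
{\bf Case $q>d$:} Let $\theta:=1-d/q$ and $M:=\|\nabla u\|_q$. By Morrey's inequality, $\|u\|_\infty+[u]_{C^\theta}\lesssim M$. We make the field vanish at all the centers.

Let $X:=\{x_j:j\in J_\e\}$. Choose $X_0\subset X_1\subset\dots$ such that $X_i$ is a maximal subset of $X$ with mutual distances at least $2^{-i}\e$. For $x\in X$, let $i(x)$ be the first index with $x\in X_{i(x)}$, and let $h_x:=2^{-i(x)}\e$. Define recursively
\[
c_x:=u(x)-\sum_{i(x')<i(x)}w_{x'}(x),\qquad w_x:=\Psi\Big(\frac{\cdot-x}{h_x}\Big)c_x.
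\]
The field $w_x$ is supported in $D$ and vanishes at the other points of $X_{i(x)}$. By induction, $u-\sum_{i(x)\le i}w_x$ vanishes on $X_i$. Thus $v:=u-\sum_xw_x$ vanishes on $X$, and Morrey's inequality gives $a_j^{d-q}|\av{v}_{B_j}|^q\lesssim\|\nabla v\|^q_{L^q(B_j)}$. It remains to show that $\|\nabla v\|_q\lesssim M/\e$.

Put $m_x:=|c_x|(\e/h_x)^\theta$. Then $[w_x]_{C^\theta}\lesssim\e^{-\theta}m_x$ and $\|\nabla w_x\|_q^q\lesssim\e^{d-q}m_x^q$. If $i(x)=0$, then $m_x\lesssim M$. Otherwise there is $\bar x\in X_{i(x)-1}$ with $|x-\bar x|<2h_x$, and $c_x$ is the increment of $u-\sum_{i(x')<i(x)}w_{x'}$ from $\bar x$ to $x$. Only those $x'$ with $|x-x'|\le2h_{x'}$ contribute to it. Hence, for some constant $C'$,
\[
m_x\le C'M+C'\sum\{m_{x'}:i(x')<i(x),\ |x-x'|\le2h_{x'}\}.
\]
Iterating this inequality produces a sum over chains that start at $x$ and along which $i(\cdot)$ strictly decreases. Such a chain stays within distance $4\e$ of $x$, and it is determined by its set of points. If $n_x$ is the number of points of $\e\Phi$ within distance $4\e$ of $x$, we obtain $m_x\le C'M(1+C')^{n_x}$.

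At each point of the support of $w_x$, at most $n_x$ of the supports overlap. Therefore
\[
\Big\|\sum_x\nabla w_x\Big\|_q^q\le\sum_xn_x^{q-1}\|\nabla w_x\|_q^q\lesssim\e^{d-q}M^q\sum_xn_x^{q-1}(1+C')^{qn_x}\lesssim\e^{-q}M^q.
\]
The last step is Lemma~\ref{lem:erg}, since Poisson variables have all exponential moments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In view of \eqref{eq:small} and Lemma~\ref{lem:lower}, we only have to construct the operator. Take $\Lambda_0,C_0$ from Lemma~\ref{lem:ball} and $\Theta,N$ from Proposition~\ref{prop:cover}, and set
\begin{gather*}
\Lambda:=8\Lambda_0\Theta^N,\qquad C_1:=1+C_0,\qquad\sigma:=\frac{d-q}2,\\
\kappa:=\min\Big\{\frac12,\frac\sigma{2q}\Big\},\qquad\eta:=\min\{\Theta^{-N},C_1^{-1/\kappa}\}.
\end{gather*}
Let $A_k=B(x_k,R_k)$ be the balls of Proposition~\ref{prop:cover}, relabeled so that $R_1\ge R_2\ge\dots\ge R_n$. Recall that $A_k^*=\Lambda_0A_k$. We have $R_k\lesssim\delta_k^\alpha$. So by \eqref{eq:small} we may assume that $R_k\le R_0$ and $2\Lambda_0R_k\le\delta_k\le\frac12$.

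Write $l\to k$ if $l<k$ and $A_l^*\cap A_k^*\ne\emptyset$. By (c), this implies $R_k\le\eta R_l$.

\medskip\noindent
{\bf Step 1: The construction.} Let $f\in L^q_0(D_\e^\Lambda)$, extended by zero. By (a), $f$ vanishes in every $2A_k^*$. So by \eqref{eq:kernel}, the field $u_0:=\B_Df$ is bounded and solenoidal in every $A_k^*$. Define
\[
u_k:=S_{A_k}u_{k-1},\qquad\B_\e^\Lambda f:=u_n,
\]
and
\begin{equation}\label{eq:b}
e_k:=\|u_0\|_{L^\infty(A_k^*)},\qquad b_k:=e_k+C_0\sum_{l\to k}b_l.
\end{equation}
By Lemma~\ref{lem:ball} and induction, the $u_k$ are well defined and linear in $f$, with $\dv u_k=f$ and $\|u_{k-1}\|_{L^\infty(A_k^*)}\le b_k$.

\medskip\noindent
{\bf Step 2: The field vanishes on the holes.} Fix $k$. Call $l$ \emph{exposed} if there is a chain $k\to l_1\to\dots\to l_s=l$, $s\ge1$, in which $A_{l_1}^*$ meets $\partial A_k$. We claim that for $m\ge k$,
\[
u_m=0\quad\text{in }A_k\setminus\bigcup\{A_l^*:l\le m,\ l\text{ exposed}\}.
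\]
This holds for $m=k$. The step from $m-1$ to $m$ is trivial if $m$ is exposed or if $A_m^*\cap A_k=\emptyset$. In the remaining case $A_m^*\subset A_k$, and $A_m^*$ meets no $A_l^*$ with $l<m$ exposed. Then $u_{m-1}=0$ in $A_m^*$, so $u_m=u_{m-1}$. This proves the claim.

Since $\eta\le1/(10\Lambda_0)$, every exposed ball $A_l^*$ lies within distance $2\Lambda_0R_k\eta/(1-\eta)<R_k/2$ of $\partial A_k$. Hence $u_n=0$ in $\frac12A_k$. By (b), $u_n$ vanishes in a neighborhood of the closed holes, and so $u_n\in W_0^{1,q}(D_\e;\R^d)$.

\medskip\noindent
{\bf Step 3: Reduction to the numbers $b_k$.} Lemma~\ref{lem:ball} gives $|\nabla u_n|\le|\nabla u_0|+\sum_kh_k\mathbf 1_{A_k^*}$ with $\av{h_k^{2d}}_{A_k^*}^{1/(2d)}\lesssim b_k/R_k$. Let $\mathcal M$ be the uncentered maximal operator and let $s:=(2d)'$, so that $s<q'$. For $\phi\ge0$, H\"older's inequality yields
\[
\int_{A_k^*}h_k\phi\lesssim\frac{b_k}{R_k}\int_{A_k^*}(\mathcal M\phi^s)^{1/s}.
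\]
By duality and the maximal theorem, $\|\sum_kh_k\mathbf 1_{A_k^*}\|_q\lesssim\|\sum_kb_kR_k^{-1}\mathbf 1_{A_k^*}\|_q$.

If $l\to k$, then $b_k\ge b_l$ by \eqref{eq:b}, and $R_k\le\eta R_l$. So at each point the terms of the last sum increase geometrically, and the sum is at most twice its largest term. Consequently
\begin{equation}\label{eq:red}
\|\nabla u_n\|_q^q\lesssim\|f\|_q^q+\sum_kR_k^{d-q}b_k^q.
\end{equation}

\medskip\noindent
{\bf Step 4: Solving the recursion.} Fix $k$. List the indices $l\le k$ with $x_k\in2A_l^*$ as $k=l_0>l_1>\dots>l_{n_k-1}$. By (c), $R_{l_i}\le\eta R_{l_{i+1}}$. The choice of $\eta$ then gives
\begin{equation}\label{eq:lac}
C_1^i\le(R_{l_i}/R_k)^\kappa.
\end{equation}
For any chain $l\to\dots\to k$ we have $|x_k-x_l|\le\Lambda_0R_l(1+\eta)/(1-\eta)<2\Lambda_0R_l$. Thus all members of such a chain are on the list. Iterating \eqref{eq:b} and summing over the possible intermediate members, we find $b_k\le\sum_iC_1^ie_{l_i}$.

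Let $l$ be on the list, $x\in A_l^*$ and $y\notin2A_l^*$. Then $|x-y|\ge\frac12|y-x_l|\ge\frac15(R_l+|y-x_k|)$. So \eqref{eq:kernel} yields
\[
b_k\lesssim\int|f(y)|\sum_iC_1^i(R_{l_i}+|y-x_k|)^{1-d}\,dy.
\]
For $t>0$, the sum $\sum_iC_1^i(R_{l_i}+t)^{1-d}$ is at most $C_1^{n_k}t^{1-d}$. It is also at most $C(t/R_k)^\kappa t^{1-d}$, by \eqref{eq:lac}, the geometric growth of the radii, and $0<\kappa<d-1$. Since $f=0$ in $A_k$, we obtain $b_k\lesssim b_k'+b_k''$, where
\[
b_k':=C_1^{n_k}\int_{|y-x_k|\ge\delta_k}\frac{|f(y)|}{|y-x_k|^{d-1}}\,dy,\qquad b_k'':=\sum_{t\in\mathcal T_k}\Big(\frac t{R_k}\Big)^\kappa t\,\av{|f|}_{B(x_k,t)}
\]
and $\mathcal T_k:=\{2^iR_k:i\ge1\}\cap(0,2\delta_k]$.

\medskip\noindent
{\bf Step 5: Large scales.} Consider the stationary field
\[
\mathcal N(y):=\#\{j:|y-z_j|\le2\tau_j\}.
\]
It is Poisson distributed with mean $\lambda|B(0,2)|\,\E\tau^d$. This mean is finite precisely because $\E\, r^{d/\alpha}<\infty$, and so $\mathcal N$ has all exponential moments.

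Let $x\in B(x_k,\delta_k)$ and let $l$ be on the list of Step 4. By (a) and $\eta\le\Theta^{-N}$ we have $a_l\ge a_k$, hence $\delta_l\ge\delta_k$. It follows that $|x-x_l|\le\delta_k+2\Lambda_0R_l\le2\delta_l$. Thus $n_k\le\mathcal N(x/\e)$, and
\[
b_k'\lesssim C_1^{\mathcal N(x/\e)}If(x)\qquad\text{for all }x\in B(x_k,\delta_k).
\]
Since $\e\le\delta_k\le1$, we have $R_k^{d-q}\delta_k^{-d}\lesssim\delta_k^{(d-q)\alpha-d}\le\Gamma_\e^q$. A point $x$ lies in at most $\mathcal N(x/\e)$ of the balls $B(x_k,\delta_k)$. Averaging over these balls, and writing $V:=\mathcal NC_1^{q\mathcal N}$, we get
\begin{align*}
\sum_kR_k^{d-q}(b_k')^q&\lesssim\Gamma_\e^q\int_{B(0,L)}V(x/\e)\,(If(x))^q\,dx\\
&\le\Gamma_\e^q\,\|V(\cdot/\e)\|_{L^{d/q}(B(0,L))}\|If\|_{q^*}^q\lesssim\Gamma_\e^q\|f\|_q^q.
\end{align*}
The last step uses Lemma~\ref{lem:erg} and the Hardy--Littlewood--Sobolev inequality.

\medskip\noindent
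{\bf Step 6: Small scales.} By H\"older's inequality and $d-q-2\kappa q\ge\sigma$,
\[
\sum_kR_k^{d-q}(b_k'')^q\lesssim\sum_k\sum_{t\in\mathcal T_k}R_k^\sigma t^{d-\sigma}\av{|f|}^q_{B(x_k,t)}=\int\av{|f|}^q_{B(x,t)}\,d\nu(x,t).
\]
Here $\nu$ is the measure on $\R^d\times(0,\infty)$ that gives mass $R_k^\sigma t^{d-\sigma}$ to the point $(x_k,t)$, for each $k$ and $t\in\mathcal T_k$. Carleson's embedding theorem \cite[Chapter II, \S2]{St} bounds the last integral by $C\|\mathcal Mf\|_q^q\lesssim\|f\|_q^q$, provided that
\begin{equation}\label{eq:carleson}
\nu(B(y,\ell)\times(0,\ell])\lesssim\ell^d\qquad\text{for all }y\in\R^d,\ \ell>0.
\end{equation}
As $\nu$ is carried by $D\times(0,1]$, it suffices to treat $\ell\le1$. The left-hand side of \eqref{eq:carleson} is at most
\[
C\sum_{x_k\in B(y,\ell),\ R_k\le\ell}R_k^\sigma\min\{\ell,\delta_k\}^{d-\sigma}.
\]
Choose $\beta<1$ with $d/\beta<d+(\alpha-1)\sigma$, and apply Proposition~\ref{prop:sparse}. There are at most $N_\beta$ terms with $\delta_k\ge\ell^\beta$, and each is at most $\ell^d$.

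Group the other terms according to $2^{-i}\le\delta_k<2^{1-i}$, where $i\ge1$ and $2^{-i/\beta}<\ell$. Covering $B(y,\ell)$ by balls of radius $2^{-i/\beta}$, we see that the $i$-th group has at most $C\ell^d2^{id/\beta}$ terms. Since $R_k\lesssim\delta_k^\alpha$, each of them is at most $C2^{-i(d+(\alpha-1)\sigma)}$. By the choice of $\beta$, the sum over $i$ is at most $C\ell^d$. This proves \eqref{eq:carleson}.

\medskip
Inserting Steps 5 and 6 into \eqref{eq:red} gives $\|\nabla u_n\|_q\lesssim\Gamma_\e\|f\|_q$. Poincar\'e's inequality in $D$ completes the proof.
\end{proof}

\section{Application to the Navier--Stokes equations}\label{sec:NS}

With Theorem~\ref{thm:A} available, we follow the scheme of Feireisl and Lu \cite{FL}, which rests on Lions' compactness argument for the effective viscous flux \cite{Li}.

\begin{defin}\label{def:weak}
A \emph{finite energy weak solution} of \eqref{eq:NS} in $U$ is a pair $0\le\rho\in L^{2\gamma}(U)$, $u\in W_0^{1,2}(U;\R^3)$ with $\int_U\rho=\mathfrak m$ such that the momentum equation holds in $\mathcal D'(U)$, the zero extensions satisfy $\dv(\rho u)=0$ in $\mathcal D'(\R^3)$, and
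\[
\int_U\mathbb S(\nabla u):\nabla u\le\int_U(\rho\mathbf f+\mathbf g)\cdot u.
\]
\end{defin}

Since $\rho\in L^2$ and $u\in W^{1,2}$, the continuity equation holds in the renormalized sense by the DiPerna--Lions lemma; see \cite{Li} or \cite[Chapter 3]{NS}. Renormalizing with $\rho\log\rho$ and integrating over $\R^3$ gives
\begin{equation}\label{eq:ren}
\int\rho\dv u=0.
\end{equation}
This identity uses only the continuity equation and the stated integrability.

\begin{proof}[Proof of Theorem~\ref{thm:NS}]
{\bf Uniform bounds.} Write $p_\e:=p(\rho_\e)$ and $X:=\|\rho_\e\|_{2\gamma}$, and note that $2\gamma>6$. The energy inequality gives $\|\nabla u_\e\|_2\lesssim1+X$. Hence
\[
\|\rho_\e u_\e\otimes u_\e\|_2\le\|\rho_\e\|_6\|u_\e\|_6^2\lesssim1+X^3.
\]
By Theorem~\ref{thm:A} with $q=2$, the operator $\B_\e$ is uniformly bounded. Testing the momentum equation with $\B_\e(p_\e-\av{p_\e}_{D_\e})$ gives $\|p_\e-\av{p_\e}_{D_\e}\|_{L^2(D_\e)}\lesssim1+X^3$. Interpolation between $L^1$ and $L^{2\gamma}$ gives $\av{p_\e}_{D_\e}\lesssim X^{\theta\gamma}$ for some $\theta<1$. Thus
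\[
X^\gamma\lesssim1+X^3+X^{\theta\gamma},
\]
and $\gamma>3$ yields the asserted bounds.

\medskip\noindent
{\bf The equation in $D$.} The distribution
\[
F_\e:=\dv(\rho_\e u_\e\otimes u_\e)+\nabla p_\e-\dv\mathbb S(\nabla u_\e)-\rho_\e\mathbf f-\mathbf g
\]
is bounded in $W^{-1,2}(D)$ and vanishes in $D_\e$. Let $\zeta_\e:=\sum_{j\in J_\e}\zeta((\cdot-x_j)/4a_j)$. The summands have disjoint supports by Theorem~\ref{thm:prob}(1). Since $3/\alpha<1$, \eqref{eq:small} gives
\[
\|\nabla\zeta_\e\|_2^2+\|\zeta_\e\|_4^4\lesssim\sum_{j\in J_\e}(a_j+a_j^3)\to0.
\]
For $\phi\in C_c^\infty(D;\R^3)$ we have
\[
|\langle F_\e,\phi\rangle|=|\langle F_\e,\zeta_\e\phi\rangle|\lesssim(\|\nabla\zeta_\e\|_2+\|\zeta_\e\|_4)\|\phi\|_{W^{1,4}}.
\]
So $F_\e\to0$ in $W^{-1,4/3}(D)$.

Along a subsequence, $\rho_\e\rightharpoonup\rho$ in $L^{2\gamma}$ and $p_\e\rightharpoonup\bar p$ in $L^2$. Also $u_\e\rightharpoonup u$ in $W_0^{1,2}(D)$, and $u_\e\to u$ in $L^s$ for $s<6$. The mass constraint, the continuity equation and the energy inequality pass to the limit. So does the momentum equation, with $\bar p$ in place of $p(\rho)$.

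\medskip\noindent
{\bf Strong convergence of the density.} Let $G_\e:=p_\e-(\frac43\mu+\mu')\dv u_\e$, which is bounded in $L^2$. The continuity equation gives $\dv(\rho_\e u_\e\otimes u_\e)=\rho_\e u_\e\cdot\nabla u_\e$, and this is bounded in $L^{6/5}$. Hence
\[
\Delta G_\e=\dv\big(F_\e+\rho_\e\mathbf f+\mathbf g-\rho_\e u_\e\cdot\nabla u_\e\big)
\]
is precompact in $W^{-2,6/5}(D)$. By interior elliptic estimates, $G_\e$ is precompact in $L^{6/5}_{\rm loc}(D)$. By the $L^2$ bound, it converges in $L^{6/5}(D)$, and its limit is $G:=\bar p-(\frac43\mu+\mu')\dv u$. Therefore $\int G_\e\rho_\e\to\int G\rho$.

Applying \eqref{eq:ren} to $(\rho_\e,u_\e)$ and to $(\rho,u)$, we conclude that $\int p_\e\rho_\e\to\int\bar p\rho$. It follows that
\[
\mathfrak a\int_D|\rho_\e-\rho|^{\gamma+1}\le\int_D(p(\rho_\e)-p(\rho))(\rho_\e-\rho)\to0.
\]
In particular $\bar p=p(\rho)$, which completes the proof.
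\end{proof}

\end{document}
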